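\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[An elementary proof of $C^{2,\alpha}$ estimates]{An elementary proof of the $C^{2,\alpha}$ estimates in complex and almost complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tosatti-Wang-Weinkove-Yang that, for the standard nonlinear elliptic equations of complex and almost complex geometry with H\"older data, a bound on the Laplacian implies a $C^{2,\alpha}$ bound. The estimate comes from the classical maximum principle, applied to second difference quotients with two explicit barriers. We do not use the theorems of Evans-Krylov or Caffarelli, the Krylov-Safonov Harnack inequality, or viscosity solutions.
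\end{abstract}

\maketitle

\section{Introduction}

For a concave elliptic equation on a complex manifold, geometric arguments typically lead to the bounds
\begin{equation}\label{assumeu}
\|u\|_{L^\infty}\le K,\qquad \Delta u\le K.
\end{equation}
The passage from \eqref{assumeu} to a $C^{2,\alpha}$ bound is now usually made by quoting a theorem of Tosatti-Wang-Weinkove-Yang \cite{TWWY}, whose proof draws on much of the regularity theory of fully nonlinear equations. The purpose of this paper is to prove that theorem directly.

Let $(M,J,\omega)$ be a compact almost Hermitian manifold of real dimension $2n$. Whether or not $J$ is integrable, we write
$$\ddbar u=\tfrac12(dJdu)^{(1,1)},\qquad \Delta u=\frac{n\,\omega^{n-1}\wedge\ddbar u}{\omega^n},$$
where $Jdu(X)=-du(JX)$. Fix $\alpha_0,\beta\in(0,1)$, a function $\psi\in C^{\alpha_0}(M)$ and a real $(1,1)$ form $\chi$ of class $C^\beta$. Both $\psi$ and $\chi$ may depend on $u$. Let $\chi_u$ denote either of the forms
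\begin{equation}\label{forms}
\chi+\ddbar u,\qquad \chi+\frac1{n-1}\big((\Delta u)\omega-\ddbar u\big).
\end{equation}
The equations are the following, where $2\le k\le n-1$.

\medskip\noindent
\emph{Monge-Amp\`ere equations:}
\begin{equation}\label{ma}
\chi_u^n=e^\psi\omega^n,\qquad \chi_u>0.
\end{equation}
\emph{Hessian equations:}
\begin{equation}\label{hess}
\chi_u^k\wedge\omega^{n-k}=e^\psi\omega^n,\qquad \chi_u^j\wedge\omega^{n-j}>0\quad (1\le j\le k).
\end{equation}
\emph{The $\sigma_n/\sigma_k$ equations:}
\begin{equation}\label{quot}
\chi_u^k\wedge\omega^{n-k}=e^\psi\chi_u^n,\qquad \chi_u>0.
\end{equation}
The second form in \eqref{forms} gives the $(n-1)$-plurisubharmonic versions, so this list contains every equation in \cite[Theorem 1.1]{TWWY}. That theorem reads:

\begin{theorem}\label{main}
Let $u\in C^2(M)$ be a solution of \eqref{ma}, \eqref{hess} or \eqref{quot} for which \eqref{assumeu} holds. Then $u\in C^{2,\alpha}(M)$ and
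$$\|u\|_{C^{2,\alpha}(M)}\le C,$$
with $\alpha\in(0,1)$ and $C$ determined by $(M,J,\omega)$, $K$, $\alpha_0$, $\beta$, $\|\psi\|_{C^{\alpha_0}}$ and $\|\chi\|_{C^\beta}$.
\end{theorem}

We recall the earlier proofs. For real concave uniformly elliptic equations, the $C^{2,\alpha}$ estimate is due to Evans \cite{Ev} and Krylov \cite{Kr}. Their arguments, and the shorter ones in \cite[Section 17.4]{GT} and \cite{CS}, rely on the weak Harnack inequality of Krylov-Safonov. Safonov \cite{Sa} and Caffarelli \cite{Ca} treated H\"older data by comparison with solutions of auxiliary Dirichlet problems.

For the complex Monge-Amp\`ere equation with H\"older data, Dinew-Zhang-Zhang \cite{DZZ} obtained the estimate from a bound on the real Hessian, and Y. Wang \cite{Wa} from a bound on the Laplacian. Wang's method, generalized in \cite{TWWY}, is to extend the operator to a concave uniformly elliptic function on all symmetric matrices and apply Caffarelli's theorem. This in turn requires Perron's method and the Evans-Krylov theorem for viscosity solutions. Chu \cite{Chu} then obtained the sharp exponent. For the Monge-Amp\`ere equation, Chen-Wang \cite{CW} gave a blow-up proof of the a priori estimate, which rests on a Liouville theorem of Riebesehl-Schulz (see also \cite{LLZ}).

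Our proof uses none of these results. All that we retain from the equation is the familiar inequality saying that a concave function lies below its tangent planes. Let $B_r\subset\R^m$, $m\ge2$, be the ball of radius $r$ about the origin. On the space $\Sym(m)$ of real symmetric matrices, write $A\cdot B=\tr(AB)$ and let $\|A\|$ be the operator norm. Our local result is:

\begin{theorem}\label{local}
Let $a:B_1\to\Sym(m)$ be continuous with $0<\lambda I\le a\le\Lambda I$, and let $\gamma\in(0,1)$ and $K>0$. Suppose that $u\in C^2(B_1)$ satisfies $\|D^2u\|\le K$ and
\begin{equation}\label{two}
a(x)\cdot\big(D^2u(y)-D^2u(x)\big)\ge-K|x-y|^\gamma\qquad\text{for all }x,y\in B_1.
\end{equation}
Then
$$[D^2u]_{C^\alpha(B_{1/2})}\le CK,$$
where $\alpha\in(0,1)$ and $C$ depend only on $m,\lambda,\Lambda,\gamma$.
\end{theorem}

The idea is easiest to see for a smooth solution of a concave equation $F(D^2u)=0$. If $e$ is a unit vector and $\mu=\sup u_{ee}$, then $v=\mu-u_{ee}$ is a nonnegative supersolution of the linearized equation. One has to show that if the average of $v$ is not small, then $v$ is bounded below. This is where the weak Harnack inequality is normally used. But $v$ is not an arbitrary supersolution: we have $v=-g_e$, where $g=u_e-\mu\langle x,e\rangle$ is a Lipschitz solution of the same linear equation. From $g$ we build a barrier for $v$, and the lower bound follows from the maximum principle. For H\"older data we replace $u_e$ and $u_{ee}$ by difference quotients. We have not found this argument in the literature, nor another proof of the Evans-Krylov estimate for general concave operators that avoids the Krylov-Safonov theory.

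Several of the devices have precedents. The exponential barrier is Hopf's. A barrier which involves the solution, and which needs to be a subsolution only where $v$ is small, appears in Korevaar's gradient estimate for the mean curvature equation \cite{Ko}, and that was our model. Second differences are used as subsolutions in \cite{CC,Se}, and Hung-Liu-Trudinger \cite{HLT1,HLT2} recently obtained Hessian bounds for rough data by applying the maximum principle to finite differences. We absorb the error of the difference quotients in the way that Trudinger \cite{Tr} absorbs a mollification error in his proof of the linear Schauder estimates.

If $u$ is already known to be $C^{2,\gamma}$, as in the continuity method, our proof of Theorem \ref{local} uses only calculus. To include $C^2$ solutions we add a standard argument of Campanato type (Lemma \ref{qual}), which uses textbook facts about the Laplacian. The deduction of Theorem \ref{main} needs, in addition, the interpolation inequality for H\"older norms and the classical concavity and ellipticity of the operators.

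In Section \ref{sectiongeom} we deduce Theorem \ref{main} from Theorem \ref{local}, for all the equations at once. Section \ref{sectionlinear} contains three linear lemmas, and Section \ref{sectionproof} the proof of Theorem \ref{local}. In Section \ref{sectionlocal}, which is not needed for Theorem \ref{main}, we recover the local estimates of \cite{TWWY}.

\section{Equations on almost Hermitian manifolds}\label{sectiongeom}

Here we prove Theorem \ref{main}, assuming Theorem \ref{local}. Put $m=2n$ and $\gamma=\min(\alpha_0,\beta)$. Constants in this section depend only on the data listed in Theorem \ref{main}.

Cover $M$ by finitely many coordinate balls $B_{1/2}$, such that the coordinates and a smooth unitary frame $Z_1,\dots,Z_n$ of $T^{1,0}M$ are defined near $\ov{B_1}$. In such a frame, $\chi_u$ is given by a Hermitian matrix
\begin{equation}\label{W}
W(x)=S(x)+T_x\big(D^2u(x)\big).
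\end{equation}
Here $S$ is the matrix of $\chi$ plus a term linear in $Du$ with smooth coefficients. For the first form in \eqref{forms}, $T_x(N)$ is the matrix $H=\big(N(Z_i,\ov{Z_j})\big)$, and for the second it is $((\tr H)I-H)/(n-1)$. In both cases $T_x$ is linear and depends smoothly on $x$, and $T_x(\xi\otimes\xi)$ is nonnegative and nonzero for every real covector $\xi\ne0$.

Let $\sigma_j(A)$ be the $j$th elementary symmetric function of the eigenvalues of a Hermitian matrix $A$, and let $\Gamma_k=\{A:\sigma_1(A),\dots,\sigma_k(A)>0\}$. Each of our equations says that $W\in\Gamma$ and $F(W)=f$, where
$$\Gamma=\Gamma_k,\qquad F=\sigma_k^{1/k},\qquad f=\big(\tbinom nk e^\psi\big)^{1/k}$$
for \eqref{hess} and, with $k=n$, for \eqref{ma}, while
$$\Gamma=\Gamma_n,\qquad F=(\sigma_n/\sigma_k)^{1/(n-k)},\qquad f=\big(\tbinom nk e^\psi\big)^{-1/(n-k)}$$
for \eqref{quot}. It is classical (see \cite{CNS,Sp}) that $\Gamma$ is an open convex cone, that $F$ is smooth and concave on $\Gamma$ with positive definite derivative $DF$, and that $F$ extends continuously by zero to $\partial\Gamma$.

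By \eqref{assumeu} we have $0<\tr W=\tr_\omega\chi+\Delta u\le C$. Since $\sigma_2(W)\ge0$, this gives $\tr(W^2)=(\tr W)^2-2\sigma_2(W)\le C^2$. Also $f\ge c>0$. Hence $W$ takes values in
$$\E=\{A\in\Gamma:\ \tr(A^2)\le C^2,\ F(A)\ge c\},$$
which is a compact subset of $\Gamma$. Define a continuous map $a:B_1\to\Sym(m)$ by
\begin{equation}\label{defa}
a(x)\cdot N=DF(W(x))\big[T_x(N)\big].
\end{equation}
The function $DF(A)[T_x(\xi\otimes\xi)]$ is continuous and positive on the compact set where $A\in\E$, $x\in\ov{B_1}$ and $|\xi|=1$. Therefore $\lambda I\le a\le\Lambda I$ for uniform constants $\lambda,\Lambda>0$. (This use of compactness is standard; see for instance \cite{GS}.)

Let $x,y$ lie in a ball $B\subset B_1$. By concavity,
\begin{equation}\label{tangent}
\begin{split}
f(y)-f(x)\le{}& DF(W(x))\big[W(y)-W(x)\big]\\
={}&a(x)\cdot\big(D^2u(y)-D^2u(x)\big)\\
&+DF(W(x))\big[S(y)-S(x)+(T_y-T_x)(D^2u(y))\big],
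\end{split}
\end{equation}
and so
\begin{equation}\label{twoB}
a(x)\cdot\big(D^2u(y)-D^2u(x)\big)\ge-C\big(1+\|u\|_{C^2(B)}\big)|x-y|^\gamma.
\end{equation}
Take $B=B_1$ and apply Theorem \ref{local} in each chart. We find that $u\in C^{2,\alpha}(M)$ and
$$\|u\|_{C^{2,\alpha}(M)}\le C\big(1+\|u\|_{C^2(M)}\big).$$
The interpolation inequality $\|u\|_{C^2}\le\eta\|u\|_{C^{2,\alpha}}+C_\eta\|u\|_{L^\infty}$, with $\eta=1/(2C)$, now gives Theorem \ref{main}. \qed

\section{Linear estimates on Euclidean space}\label{sectionlinear}

In this section and the next, $a$ is a $\Sym(m)$-valued function with $\lambda I\le a\le\Lambda I$, and $Lv=a\cdot D^2v$. All constants may depend on $m,\lambda,\Lambda$. A subscript $e$ denotes the derivative in the direction of a unit vector $e$.

The first lemma is Hopf's barrier argument, with the observation that the barrier needs a nonvanishing gradient only where $v$ is small.

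\begin{lemma}\label{hopf}
For each $b>0$ there is $c_b>0$ with the following property. Let $v,\varphi$ be $C^2$ near the closure of a bounded open set $\Omega$. Suppose that $\varphi\le0$ on $\partial\Omega$, and that in $\Omega$
$$v\ge0,\quad Lv\le c_b,\quad \varphi\le b,\quad L\varphi\ge-b,\quad v+|D\varphi|\ge 1/b.$$
Then $v\ge c_b\varphi$ in $\Omega$.
\end{lemma}

\begin{proof}
Choose $q\ge1$ with $q\lambda/(4b^2)\ge b+1$, and put $c_b=e^{-qb}/(2b)$. Suppose that $v-c_b(e^{q\varphi}-1)$ has a negative minimum over $\ov\Omega$. At the minimum point $\varphi>0$, so this point lies in $\Omega$. There we have $v<c_be^{qb}=1/(2b)$, hence $|D\varphi|\ge1/(2b)$, and
$$Lv\ge c_bL(e^{q\varphi})\ge c_b\,qe^{q\varphi}\big(L\varphi+q\lambda|D\varphi|^2\big)>c_b.$$
This is a contradiction. Thus $v\ge c_b(e^{q\varphi}-1)\ge c_b\varphi$ where $\varphi\ge0$, and elsewhere there is nothing to prove.
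\end{proof}

The next lemma is our substitute for the weak Harnack inequality.

\begin{lemma}\label{growth}
For each $\delta\in(0,1)$ there is $c>0$ with the following property. Let $e$ be a unit vector, and let $g,v\in C^2(B_4)$ satisfy
$$|Dg|\le2,\quad Lg\ge-1,\quad v\ge0,\quad Lv\le c,\quad |v+g_e|\le c.$$
If $g(p)-g(p+se)\ge\delta$ for two points $p,\,p+se\in\ov{B_1}$ with $s>0$, then $v\ge2c$ in $B_1$.
\end{lemma}

\begin{proof}
We first bound $v$ from below near $p$. Note that $\delta/2\le s\le2$. Write $x=p+te+y$ with $y\perp e$, and let $t_-=\max(-t,0)$. On the cylinder $\Omega=\{-1<t<s,\ |y|<1\}\subset B_3$ consider the $C^2$ function
$$\varphi(x)=g(x)-g(p)+\frac\delta4(1+t)-3t_-^3-\frac{16}\delta|y|^2.$$
Using $|Dg|\le2$ and $2|y|-16|y|^2/\delta\le\delta/16$, we see that $\varphi<0$ on $\partial\Omega$:
$$\varphi\le\begin{cases}
-\delta+3\delta/4+\delta/16&\text{if }t=s,\\
2-3+\delta/16&\text{if }t=-1,\\
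6+1-16&\text{if }|y|=1.
\end{cases}$$
In $\Omega$, provided $c\le\delta/8$, we have
$$v+|D\varphi|\ge v+\varphi_e=v+g_e+\delta/4+9t_-^2\ge\delta/8.$$
Moreover $\varphi$, $|D\varphi|$ and $-L\varphi$ are bounded above by a constant $b=b(\delta)\ge8/\delta$. If $c\le c_b$, Lemma \ref{hopf} gives $v\ge c_b\varphi$ in $\Omega$. Since $\varphi(p)=\delta/4$, it follows that
$$v\ge c_b\delta/8\quad\text{in } B_\rho(p)\subset\Omega,\qquad\text{where }\rho=\delta/(8b).$$

Now take $\tilde\varphi=5-|x-p|^2$ on the ball $\{\tilde\varphi>0\}\Subset B_4$. On this ball $v+|D\tilde\varphi|\ge\min(c_b\delta/8,2\rho)$. So Lemma \ref{hopf} applies again, with a constant $\tilde b=\tilde b(\delta)$, provided $c\le c_{\tilde b}$. It gives $v\ge c_{\tilde b}\tilde\varphi\ge c_{\tilde b}$ in $B_1$. The lemma follows with $c=\min(\delta/8,\,c_b,\,c_{\tilde b}/2)$.
\end{proof}

The last lemma is needed only to know that a certain seminorm is finite. It is the one place where the continuity of $a$ is used, and a reader interested in a priori estimates for smooth solutions may skip it.

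\begin{lemma}\label{qual}
Under the hypotheses of Theorem \ref{local}, $u\in C^{2,\gamma}_{\mathrm{loc}}(B_1)$.
\end{lemma}

\begin{proof}
Fix $x_0\in B_1$ and let $L_0=a(x_0)\cdot D^2$, which is the Laplacian in suitable linear coordinates. Given $\eta>0$, choose $R$ so that $\|a-a(x_0)\|\le\eta/m$ on $B_{2R}(x_0)\Subset B_1$. For $x,y$ in this ball, \eqref{two} applied to $(x,y)$ and to $(y,x)$ yields
\begin{equation}\label{frozen}
|L_0u(y)-L_0u(x)|\le\eta\|D^2u(y)-D^2u(x)\|+K|x-y|^\gamma.
\end{equation}
Fix $z\in B_R(x_0)$. For $r\le R$ and a scalar or matrix function $G$, define the mean oscillation
$$\Phi(G,r)=\frac1{|B_r|}\bigg(\int_{B_r(z)}\int_{B_r(z)}\|G(x)-G(y)\|^2\,dx\,dy\bigg)^{1/2}.$$
Let $\ell$ be the mean of $L_0u$ on $B_r(z)$, and let $w$ be the Newtonian potential, for $L_0$, of the restriction of $L_0u-\ell$ to $B_r(z)$. The $L^2$ estimate for this potential \cite[Theorem 9.9, case $p=2$]{GT} is
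$$\|D^2w\|_{L^2(B_r(z))}\le C\|L_0u-\ell\|_{L^2(B_r(z))}\le C|B_r|^{1/2}\,\Phi(L_0u,r).$$
Since $L_0(u-w)=\ell$, the entries of $G=D^2(u-w)$ are $L_0$-harmonic in $B_r(z)$. The interior gradient estimate for harmonic functions gives $\Phi(G,\tau r)\le C\tau\Phi(G,r)$ for $0<\tau\le1/2$. Writing $D^2u=G+D^2w$ and using \eqref{frozen}, we obtain
\[
\begin{split}
\Phi(D^2u,\tau r)&\le C\tau\,\Phi(D^2u,r)+C\tau^{-m/2}\,\Phi(L_0u,r)\\
&\le C(\tau+\tau^{-m/2}\eta)\,\Phi(D^2u,r)+C\tau^{-m/2}Kr^\gamma,
\end{split}
\]
with $C=C(m,\lambda,\Lambda)$. Choose $\tau$, and then $\eta$, so that $C(\tau+\tau^{-m/2}\eta)\le\tau^\gamma/2$. Iterating, we get $\Phi(D^2u,r)\le C'r^\gamma$ for all $r\le R$, with $C'$ independent of $z$ and $r$. By Campanato's criterion \cite{Cam}, a function whose mean oscillations satisfy such a bound is of class $C^\gamma$ near $x_0$.
\end{proof}

\section{Proof of Theorem \ref{local}}\label{sectionproof}

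We measure the oscillation of the Hessian on a ball $B$ by
$$\Theta_u(B)=\kappa\int_{S^{m-1}}\osc_B u_{ee}\,de.$$
Since $N\mapsto\int|N(e,e)|\,de$ is a norm on $\Sym(m)$, we can fix $\kappa=\kappa(m)$ so that
$$\sup_{x,y\in B}\|D^2u(x)-D^2u(y)\|\le\Theta_u(B)\le C\sup_{x,y\in B}\|D^2u(x)-D^2u(y)\|.$$
In the following lemma it is important that $\varepsilon$ and $\theta$ do not depend on $h$.

\begin{lemma}\label{decay}
There are $\varepsilon,\theta\in(0,1)$, depending only on $m,\lambda,\Lambda$, with the following property. Suppose that $u\in C^2(B_5)$ and $h\in(0,1)$ satisfy
\begin{enumerate}
\item[(i)] $\Theta_u(B_5)\le1$;
\item[(ii)] $\Theta_u(B_h(x))\le\varepsilon$ for all $x\in B_4$;
\item[(iii)] $a(x)\cdot\big(D^2u(y)-D^2u(x)\big)\ge-\varepsilon h^2/2$ for all $x,y\in B_5$.
\end{enumerate}
Then $\Theta_u(B_1)\le\theta$.
\end{lemma}

\begin{proof}
Subtracting a quadratic polynomial, we may assume that $D^2u$ has mean zero on $B_1$. Then $\|D^2u\|\le1$ in $B_5$ by (i). We will choose $\delta\in(0,1)$, and afterwards $\varepsilon\le\delta/2$.

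\medskip\noindent
\emph{Case 1: $P=\delta I-D^2u$ is nonnegative throughout $B_5$.} There is a point $x_0\in B_1$ with $\tr D^2u(x_0)=0$, so that $\tr P(x_0)=m\delta$. By (iii), for every $y\in B_5$,
$$\lambda\|P(y)\|\le a(x_0)\cdot P(y)\le a(x_0)\cdot P(x_0)+\varepsilon\le(m\Lambda+1)\delta.$$
Hence $\Theta_u(B_1)\le C\delta$. We fix $\delta$ so that $C\delta\le1/2$.

\medskip\noindent
\emph{Case 2: $\mu=\sup_{B_5}u_{ee}>\delta$ for some unit vector $e$.} On $B_4$ define
\[
\begin{split}
g(x)&=\frac{u(x+he)-u(x)}h-\mu\langle x,e\rangle,\\
v(x)&=\mu-\frac{u(x+he)+u(x-he)-2u(x)}{h^2}.
\end{split}
\]
These are $C^2$ functions with $|Dg|\le2$, and (iii) gives $Lg\ge-1$ and $Lv\le\varepsilon$. Furthermore
\[
\begin{split}
-g_e(x)&=\int_0^1(\mu-u_{ee})(x+the)\,dt,\\
v(x)&=\int_{-1}^1(1-|t|)\,(\mu-u_{ee})(x+the)\,dt.
\end{split}
\]
Thus $v\ge0$, and by (ii) any two of $-g_e(x)$, $v(x)$ and $\mu-u_{ee}(x)$ differ by at most $\varepsilon$. In particular the mean of $-g_e$ on $B_1$ is at least $\mu-\varepsilon\ge\delta/2$. By Fubini's theorem, $g$ decreases by at least some $\delta'=\delta'(m,\delta)\in(0,1)$ along some chord of $B_1$ in the direction $e$.

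Let $c$ be the constant of Lemma \ref{growth} for $\delta'$, and fix $\varepsilon=\min(c,\delta/2)$. That lemma gives $v\ge2\varepsilon$ in $B_1$, and therefore
$$u_{ee}\le\mu-\varepsilon\quad\text{in }B_1.$$
If $\xi$ is a unit vector with $|\xi-e|\le\varepsilon/8$, then $|u_{\xi\xi}-u_{ee}|\le\varepsilon/4$ in $B_5$. So $\sup_{B_1}u_{\xi\xi}\le\sup_{B_5}u_{\xi\xi}-\varepsilon/2$, and hence
$$\osc_{B_1}u_{\xi\xi}\le\osc_{B_5}u_{\xi\xi}-\varepsilon/2.$$
For the remaining $\xi$ we use $\osc_{B_1}u_{\xi\xi}\le\osc_{B_5}u_{\xi\xi}$. Integration over the sphere gives $\Theta_u(B_1)\le1-c'\varepsilon^m$ with $c'=c'(m)>0$.

\medskip
The lemma follows with $\theta=\max(1/2,\,1-c'\varepsilon^m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Dividing $u$ by $K$, we assume that $K=1$. With $\varepsilon,\theta$ as in Lemma \ref{decay}, choose $\alpha\in(0,\gamma]$ such that $5^\alpha\theta<1$, and then put $h=\varepsilon^{1/\alpha}$. Let $d(x)=3/4-|x|$ and
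$$Q=\sup\Big\{\big(d(x)/r\big)^\alpha\,\Theta_u(B_r(x))\ :\ x\in B_{3/4},\ 0<r\le d(x)\Big\}.$$
By Lemma \ref{qual}, $Q$ is finite. Since $d\ge1/4$ on $B_{1/2}$ and $\|D^2u\|\le1$, it is enough to bound $Q$. We may assume that $Q\ge4/(\varepsilon h^2)$.

Fix $x\in B_{3/4}$ and $0<r\le d=d(x)$. If $r\ge d/10$, then $(d/r)^\alpha\Theta_u(B_r(x))\le C$. If $r<d/10$, define on $B_5$
$$\tilde u(y)=\frac{u(x+ry)}{\nu r^2},\qquad\tilde a(y)=a(x+ry),\qquad\text{where }\nu=Q\,(5r/d)^\alpha.$$
We check the hypotheses of Lemma \ref{decay} for $\tilde u$ and $\tilde a$. Condition (i) holds by the definition of $Q$. For $y\in B_4$ we have $d(x+ry)\ge d/2\ge hr$, so
$$\Theta_{\tilde u}(B_h(y))\le Q\,(2hr/d)^\alpha/\nu\le h^\alpha=\varepsilon,$$
which is (ii). Condition (iii) follows from \eqref{two}, because
$$(10r)^\gamma/\nu\le(10r/d)^\alpha/\nu\le2/Q\le\varepsilon h^2/2.$$
The lemma gives $\Theta_u(B_r(x))\le\theta\nu$, that is, $(d/r)^\alpha\Theta_u(B_r(x))\le5^\alpha\theta Q$.

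Taking the supremum over $x$ and $r$, we conclude that $Q\le\max(C,5^\alpha\theta Q)$. As $Q$ is finite and $5^\alpha\theta<1$, this means that $Q\le C$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The bound obtained in Lemma \ref{qual} depends on $a$ only through $\lambda$, $\Lambda$ and a modulus of continuity. Theorem \ref{main} provides a uniform modulus for the coefficients \eqref{defa}, as well as a bound for $\|u\|_{C^2}$. A second application of Lemma \ref{qual} therefore shows that Theorem \ref{main} holds with $\alpha=\min(\alpha_0,\beta)$. This recovers the sharp exponent of Chu \cite{Chu}.
\end{remark}

\section{Local estimates}\label{sectionlocal}

We finish by showing that the same argument gives the general interior estimate of \cite{TWWY}. The statement below contains \cite[Theorem 1.2]{TWWY}, on taking $m=2n$ and $\gamma=\min(\alpha_0,\beta)$ and enlarging $K$.

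Let $\E\subset\Sym(m)$ be convex. Let $F(A,x)$ be $C^1$ near $\E\times B_1$, and on $\E\times B_1$ let it be concave in $A$ with $\lambda I\le D_AF\le\Lambda I$. For $x\in B_1$ let $T_x$ be a linear map of $\Sym(m)$ to itself such that
$$T_x(P)\ge0,\qquad K^{-1}\|P\|\le\|T_x(P)\|\le K\|P\|\qquad\text{whenever }P\ge0.$$
Finally let $S:B_1\to\Sym(m)$ and $f:B_1\to\R$, and assume that each of
$$|F(A,x)-F(A,y)|,\quad\|S(x)-S(y)\|,\quad\frac{\|T_x(N)-T_y(N)\|}{1+\|N\|},\quad|f(x)-f(y)|$$
is at most $K|x-y|^\gamma$, for all $A\in\E$, $N\in\Sym(m)$ and $x,y\in B_1$.

\begin{theorem}\label{general}
Let $u\in C^2(B_1)$, and suppose that $W(x)=S(x)+T_x(D^2u(x))$ lies in $\E$ and satisfies $F(W(x),x)=f(x)$ for all $x\in B_1$. Then
$$\|u\|_{C^{2,\alpha}(B_{1/2})}\le C\big(1+\|u\|_{L^\infty(B_1)}\big),$$
where $\alpha\in(0,1)$ and $C$ depend only on $m,\lambda,\Lambda,K,\gamma$.
\end{theorem}

\begin{proof}
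Define $a(x)\cdot N=D_AF(W(x),x)\cdot T_x(N)$. Then $a$ is continuous, and testing with $N=\xi\otimes\xi$ gives $K^{-1}\lambda I\le a\le mK\Lambda I$. The computation \eqref{tangent} holds with $F(W(y),x)-F(W(x),x)$ on the left, and this quantity is at least $-2K|x-y|^\gamma$. So \eqref{twoB} holds on every ball $B\Subset B_1$.

It remains to interpolate locally. With $d(x)=3/4-|x|$ and suprema taken over $B_{3/4}$, let
\[
\begin{split}
|u|_2^*&=\sum_{j=0}^2\sup_x\, d(x)^j\|D^ju(x)\|,\\
[u]^*_{2,\alpha}&=\sup_{x\ne y}\,\min(d(x),d(y))^{2+\alpha}\,\frac{\|D^2u(x)-D^2u(y)\|}{|x-y|^\alpha}.
\end{split}
\]
For $x\in B_{3/4}$ and $r=d(x)/2$ we have $r^2\|u\|_{C^2(B_r(x))}\le C|u|_2^*$. By \eqref{twoB}, the function $y\mapsto u(x+ry)$ satisfies the hypotheses of Theorem \ref{local} with $C(1+|u|_2^*)$ in place of $K$. Hence
$$d(x)^{2+\alpha}[D^2u]_{C^\alpha(B_{d(x)/4}(x))}\le C(1+|u|_2^*).$$
Pairs with $|x-y|\ge d(x)/4$ contribute at most $C|u|_2^*$ to $[u]^*_{2,\alpha}$, so $[u]^*_{2,\alpha}\le C(1+|u|_2^*)$. The theorem follows from the inequality $|u|_2^*\le\eta[u]^*_{2,\alpha}+C_\eta\|u\|_{L^\infty}$, valid for every $\eta>0$ \cite[Lemma 6.32]{GT}.
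\end{proof}

The second paragraph of this proof uses only \eqref{twoB}. It therefore also gives the interior version of Theorem \ref{main} on a coordinate ball, which is the form applied to Donaldson's equation in \cite[Section 5]{TWWY}.

\end{document}
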